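\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Self-shrinkers with constant $S$ and $f_4$]
{A short proof of the classification of $3$-dimensional self-shrinkers with constant $S$ and $f_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Li and Wei that a complete self-shrinker in $\mathbb R^4$ with constant $S=\operatorname{tr}h^2$ and constant $f_4=\operatorname{tr}h^4$, where $h$ is the second fundamental form, is a hyperplane, a round cylinder or a round sphere. The proof rests on Heron's factorization of $S^2-2f_4$ and on a pointwise gradient estimate for the mean curvature.
\end{abstract}

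\maketitle

\section{Introduction}

By Huisken's monotonicity formula \cite{H}, type I singularities of the mean curvature flow are modeled on solutions that shrink homothetically. Such a solution is generated by a \emph{self-shrinker}, that is, by an immersion $X:M^n\to\mathbb R^{n+1}$ whose mean curvature vector satisfies
\[
\vec H+X^{\perp}=0 .
\]
We write $h$ for the second fundamental form, $\lambda_i$ for the principal curvatures, and
\[
H=\sum_i\lambda_i,\qquad S=\sum_i\lambda_i^2,\qquad f_4=\sum_i\lambda_i^4 .
\]

The hyperplanes through the origin and the products $S^k(\sqrt k)\times\mathbb R^{n-k}$, $1\le k\le n$, are conjectured to be the only complete self-shrinkers with constant $S$. For $n=2$ this was shown by Ding and Xin \cite{DX} under polynomial volume growth, and by Cheng and Ogata \cite{CO} in general. Cheng and Peng \cite{CP} proved it in all dimensions when $\inf H^2>0$. For $n=3$, Cheng, Li and Wei \cite{CLW} proved it when $f_4$ is also constant. Their proof takes a sequence of points along which $H\to0$, differentiates $f_4$ up to four times, and excludes the possible limits of $h$, $\nabla h$ and $\nabla^2h$ case by case.

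Recent preprints of Fu and Yang \cite{FY} and of Guan and Zhao \cite{GZ} remove the hypothesis on $f_4$. Both first show that $X$ is bounded, and then combine two Bochner-type identities for $\nabla^2h$ along a maximizing sequence for $|X|$. This leads to a substantial algebraic inequality, which in \cite{FY} is finished by checking polynomial coefficients in exact arithmetic.

The purpose of this paper is to give a short, self-contained proof of the theorem of \cite{CLW}.

\begin{theorem}[Cheng--Li--Wei]\label{main}
Let $X:M^3\to\mathbb R^4$ be a complete connected self-shrinker on which $S$ and $f_4$ are constant. Then, up to a rotation, $X$ is a Riemannian covering of one of
\begin{enumerate}
\item the hyperplane $\mathbb R^3$ through the origin,
\item $S^1(1)\times\mathbb R^2$,
\item $S^2(\sqrt2)\times\mathbb R$,
\item $S^3(\sqrt3)$.
\end{enumerate}
The corresponding values of $(S,f_4)$ are $(0,0)$, $(1,1)$, $(1,\frac12)$ and $(1,\frac13)$.
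\end{theorem}

\begin{remark}
Neither properness nor a volume growth condition is assumed. In (1), (3) and (4) the model is simply connected, so $X$ is an isometry onto it. In (2) the cylinder may be covered more than once, so the word ``isometric'' in \cite{CLW} has to be understood as referring to the image.
\end{remark}

\begin{remark}
The proof starts from Heron's formula. It shows that either $H$ stays away from zero, or $H/2$ is a principal curvature wherever $H\neq0$. The first alternative is the situation of \cite{CP}, and we reprove in a few lines what we need from there. The new step treats the second alternative: if $S>1$, then $|H|\le C|\nabla H|^2$ on $M$, which is impossible near the supremum of $|H|$. Apart from Simons' identity, no formula involving $\nabla^2h$ is used, and no limits of tensors are taken. The constancy of $f_4$ is essential to the argument, so we do not recover the stronger theorem of \cite{FY,GZ}.
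\end{remark}

\section{Preliminaries}

Let $X:M^n\to\mathbb R^{n+1}$ be a connected self-shrinker. Passing to a double cover if necessary, we fix a global unit normal $N$. We identify $h$ with the shape operator $-dN$. The self-shrinker equation then reads
\[
H=-\langle X,N\rangle,\qquad\text{that is,}\qquad X=X^\top-HN,
\]
where $X^\top$ is the tangential part of $X$. In an orthonormal frame $\{e_i\}$, the components of $\nabla H$ and $\nabla h$ are denoted by $H_{,k}$ and $h_{ijk}$. By the Codazzi equations, $h_{ijk}$ is symmetric in all three indices. On functions and tensors we set
\[
\mathcal L=\Delta-\nabla_{X^\top}.
\]
The following formulas are standard (cf. \cite{H,CM,CP}).

\begin{lemma}\label{basic}
Every self-shrinker satisfies
\begin{gather}
\nabla H=hX^\top,\qquad \nabla^2H=\nabla_{X^\top}h+h-Hh^2,\label{dH}\\
\mathcal Lh=(1-S)h,\qquad \mathcal LH=(1-S)H,\qquad \tfrac12\mathcal L|X|^2=n-|X|^2.\label{L}
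\end{gather}
If $S$ is constant, then, in a frame with $h_{ij}=\lambda_i\delta_{ij}$ at the given point,
\begin{equation}\label{const}
\sum_i\lambda_ih_{iik}=0,\qquad \sum_{i,j,k}h_{ijk}^2=S(S-1).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $H=-\langle X,N\rangle$ and $X^\top=X+HN$ gives $\nabla H=hX^\top$ and $\nabla X^\top=I-Hh$. With the Codazzi equations, these give the formula for $\nabla^2H$. Inserting it into Simons' identity \cite{S}
\[
\Delta h=\nabla^2H+Hh^2-Sh,
\]
valid on any hypersurface of $\mathbb R^{n+1}$, we get the equation for $h$. Its trace is the equation for $H$. Next,
$\frac12\mathcal L|X|^2=\operatorname{div}X^\top-|X^\top|^2=n-H^2-|X^\top|^2=n-|X|^2$.
Finally, \eqref{const} says that $\nabla S$ and $\frac12\mathcal LS=|\nabla h|^2+(1-S)S$ vanish.
\end{proof}

The next identity is Heron's formula for a triangle with sides $\lambda_1,\lambda_2,\lambda_3$. It is a factored form of the Newton identity for $f_4$ recorded in \cite{CLW}.

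\begin{lemma}\label{heron}
For $n=3$,
\begin{equation}\label{H}
S^2-2f_4=H(H-2\lambda_1)(H-2\lambda_2)(H-2\lambda_3),
\end{equation}
and each of the four factors has absolute value at most $\sqrt{3S}$.
\end{lemma}

\begin{proof}
The right-hand side equals
\[
\big[(\lambda_1+\lambda_2)^2-\lambda_3^2\big]\big[\lambda_3^2-(\lambda_1-\lambda_2)^2\big]
=2\sum_{i<j}\lambda_i^2\lambda_j^2-f_4=S^2-2f_4 .
\]
The bound is the Cauchy--Schwarz inequality.
\end{proof}

We also use the classical maximum principle of Omori \cite{O} and Yau \cite{Y}.

\begin{lemma}\label{OY}
Let $M$ be a complete Riemannian manifold with Ricci curvature bounded below, and let $u\in C^2(M)$ be bounded below. Then there are points $p_t\in M$, $t=1,2,\dots$, such that
\[
u(p_t)\to\inf_M u,\qquad |\nabla u|(p_t)\to0,\qquad \liminf_{t\to\infty}\Delta u(p_t)\ge0 .
\]
\end{lemma}

Since $\operatorname{Ric}=Hh-h^2$, Lemma \ref{OY} applies to every complete hypersurface with constant $S$.

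\section{Proof of the main result}

By \eqref{const}, a constant $S$ is either $0$ or at least $1$. The main point is therefore the following.

\begin{theorem}\label{gap}
If $S$ and $f_4$ are constant on a complete connected self-shrinker $X:M^3\to\mathbb R^4$, then $S\le1$.
\end{theorem}

\begin{proof}
Suppose that $S>1$.

\medskip
\noindent{\bf Case 1: $S^2\ne2f_4$.}
By Lemma \ref{heron}, $|H|$ has a positive lower bound $\delta$, and we choose $N$ so that $H\ge\delta$. Fix $\varepsilon$ with $0<3\varepsilon<(S-1)\delta$ and put $u=H+\frac\varepsilon2|X|^2$. By \eqref{L},
\[
\mathcal Lu=(1-S)H+\varepsilon(3-|X|^2)\le3\varepsilon-(S-1)\delta<0 .
\]
Let $p_t$ be the points given by Lemma \ref{OY}. Since $u(p_t)$ is bounded, so is $|X(p_t)|$. Hence $\langle X,\nabla u\rangle(p_t)\to0$ and $\liminf\mathcal Lu(p_t)\ge0$, a contradiction.

\medskip
\noindent{\bf Case 2: $S^2=2f_4$.}
The open set $\Omega=\{H\neq0\}$ is nonempty, because $H\equiv0$ would give $h=0$ by \eqref{dH}. At each point of $\Omega$, \eqref{H} lets us number the principal curvatures so that
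\begin{equation}\label{half}
\lambda_3=\lambda_1+\lambda_2=\frac H2,\qquad\text{and hence}\qquad 4\lambda_1\lambda_2=H^2-2S .
\end{equation}
Since $\mathcal LH=(1-S)H\neq0$ on $\Omega$, the function $H$ is not constant on any nonempty open subset of $\Omega$. So the closed sets $\{H^2=2S\}$ and $\{\nabla H=0\}$ have no interior points in $\Omega$, and
\[
U=\{p\in\Omega:\ H^2(p)\neq2S,\ \nabla H(p)\neq0\}
\]
is open and dense in $\Omega$.

Consider the symmetric tensor $B=h-\frac H2I$. As in the classification of mean convex self-shrinkers \cite{H,CM}, we exploit the fact that $h$ and $H$ solve the same linear equation: by \eqref{L}, $\mathcal LB=(1-S)B$. By \eqref{half}, the eigenvalues of $B$ on $U$ are $-\lambda_2,-\lambda_1,0$, with $\lambda_1\lambda_2\neq0$. Thus, near any point of $U$, the kernel of $B$ is spanned by a smooth unit vector field $e$. We differentiate $Be=0$ twice, as in Hamilton's strong maximum principle for tensors \cite{Ha}, and compute at the given point in a principal frame with $e_3=e$.

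One differentiation gives $(\nabla_kB)e=-B\nabla_ke$. In components,
\begin{equation}\label{first}
h_{13k}=\lambda_2\langle\nabla_ke,e_1\rangle,\qquad
h_{23k}=\lambda_1\langle\nabla_ke,e_2\rangle,\qquad
h_{33k}=\tfrac12H_{,k}.
\end{equation}
Since $H_{,k}=\sum_ih_{iik}$, the last equation and \eqref{const} give
\begin{equation}\label{linear}
h_{11k}+h_{22k}=\tfrac12H_{,k},\qquad
\lambda_1h_{11k}+\lambda_2h_{22k}=-\tfrac12\lambda_3H_{,k}.
\end{equation}
Next we expand $\langle\mathcal L(Be),e\rangle=0$. The terms $\langle(\mathcal LB)e,e\rangle=(1-S)\langle Be,e\rangle$ and $\langle B\mathcal Le,e\rangle=\langle\mathcal Le,Be\rangle$ vanish, so that
\[
0=\sum_k\langle(\nabla_kB)e,\nabla_ke\rangle
=\sum_k\Big(\frac{h_{13k}^2}{\lambda_2}+\frac{h_{23k}^2}{\lambda_1}\Big)
\]
by \eqref{first}. In other words,
\begin{equation}\label{key}
\lambda_1\big(h_{113}^2+h_{123}^2+h_{331}^2\big)+\lambda_2\big(h_{223}^2+h_{123}^2+h_{332}^2\big)=0 .
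\end{equation}

If $\lambda_1\lambda_2>0$, every term in \eqref{key} vanishes. Then $H_{,1}=2h_{331}$, $H_{,2}=2h_{332}$ and $H_{,3}=2(h_{113}+h_{223})$ all vanish, contrary to the definition of $U$. Hence $\lambda_1\lambda_2<0$, and so
\[
|\lambda_1-\lambda_2|=|\lambda_1|+|\lambda_2|\ge|\lambda_i|,\qquad i=1,2,3 .
\]
Solving \eqref{linear}, we find
\[
h_{11k}=\frac{\lambda_2+\lambda_3}{2(\lambda_2-\lambda_1)}H_{,k},\qquad
h_{22k}=\frac{\lambda_1+\lambda_3}{2(\lambda_1-\lambda_2)}H_{,k}.
\]
Together with \eqref{first}, this shows that $|h_{iik}|\le|\nabla H|$ for all $i$ and $k$. The coefficient of $h_{123}^2$ in \eqref{key} is $H/2$, and $|\lambda_i|\le\sqrt S$. Therefore \eqref{key} gives
\[
|H|\,h_{123}^2\le8\sqrt S\,|\nabla H|^2 .
\]
Six of the $27$ components $h_{ijk}$ equal $h_{123}$, and the other $21$ have a repeated index. Using \eqref{const} and $|H|\le2\sqrt S$, we obtain
\begin{equation}\label{grad}
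S(S-1)|H|\le6|H|\,h_{123}^2+21|H|\,|\nabla H|^2\le90\sqrt S\,|\nabla H|^2
\end{equation}
on $U$. By continuity, $S(S-1)|H|\le90\sqrt S\,|\nabla H|^2$ on all of $\Omega$.

Choose $N$ so that $\sup H>0$. Lemma \ref{OY}, applied to the bounded function $-H$, gives points $p_t$ with $H(p_t)\to\sup H>0$ and $|\nabla H|(p_t)\to0$. These points eventually lie in $\Omega$, which contradicts the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gap} and \eqref{const}, $S\in\{0,1\}$ and $\nabla h=0$. If $S=0$, then $N$ is constant and $\langle X,N\rangle=0$, so $X(M)$ lies in a hyperplane through the origin.

Let $S=1$. Since $H$ is constant, \eqref{dH} gives $hX^\top=0$ and $h=Hh^2$. Thus $H\neq0$, and every nonzero principal curvature equals $1/H$. If there are $k$ of them, then $k\in\{1,2,3\}$, $H^2=k$ and $f_4=1/k$. The distribution $\ker h$ is parallel, and on its sections the Euclidean derivative agrees with $\nabla$. Hence $\ker h$ is a fixed subspace $V\subset\mathbb R^4$ of dimension $3-k$. As $X^\top\in V$ and $N\perp V$, the component of $X$ in $V^\perp$ is $-HN$, which has length $\sqrt k$. So $X(M)\subset S^k(\sqrt k)\times V$.

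In every case $X$ is a local isometry from a complete manifold to a connected model hypersurface, and is therefore a Riemannian covering of it.
\end{proof}

\end{document}
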